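\documentclass[a4paper,11pt]{amsart}
\usepackage[textwidth=15cm, textheight=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\F}{\mathbb F}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\E}{\mathbb E}
\newcommand{\Fr}{\mathbf F}
\newcommand{\Ve}{\mathbf V}
\newcommand{\cF}{\mathcal F}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Fitt}{\operatorname{Fitt}}
\newcommand{\NFitt}{\operatorname{Fitt}^{\natural}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mult}{{\rm m}}
\newcommand{\loc}{{\rm ll}}

\newtheorem{teo}{Theorem}[section]
\newtheorem*{teo2}{Theorem}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
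\newtheorem{defi}[teo]{Definition}
\newtheorem{osse}[teo]{Remark}

\title[Main Conjecture for $p$-divisible class groups]{Stickelberger series and Main Conjecture for $p$-divisible class groups of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a global function field of characteristic $p$ and let $\cF/F$ be a Hayes tower. The Main Conjecture of Bandini and Coscelli for $\cF/F$ involves only the \'etale part of the $p$-divisible groups of the Jacobians, and only the unit zeros of the Stickelberger series. We extend it to the whole $p$-divisible groups. The limit of their Cartier modules is a limit of Cartier modules of generalized Jacobians, and the Fitting ideals of the latter are generated by the Stickelberger series up to an explicit power of Frobenius. We also determine the local-local part of the limit: it is a countable product of copies of the Iwasawa--Dieudonn\'e algebra. These results need no hypothesis on the class number, on the place at infinity or on characters, and they also hold for ramified $\Zp^d$-extensions with finite ramification locus. The Main Conjecture for class groups follows by specialization.
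\end{abstract}

\maketitle

\section{Introduction}

A Main Conjecture in Iwasawa theory says that an $L$-function generates the Fitting ideal of an arithmetic module attached to a tower of global fields. Over a function field $F$ of characteristic $p$, the torsion of rank one Drinfeld modules supplies the analogue of the cyclotomic tower. The Main Conjecture for its class groups was proved for $F=\Fq(t)$ by Angl\`es, Bandini, Bars and Longhi \cite{ABBL}, and for more general $F$ by Bandini and Coscelli \cite{BC}, in both cases starting from a theorem of Greither and Popescu \cite{GP}.

\noindent We recall the result of \cite{BC}. Fix a place $\infty$ of degree $1$ and assume that $p$ does not divide the class number of $F$. Let $\cF$ be generated over the Hilbert class field by the $\mathfrak p$-power torsion of a Hayes module. Then $\Gal(\cF/F)=\Delta\times\Gamma$, with $\Gamma\simeq\Zp^\infty$ and $\Delta$ finite of order prime to $p$. Let $C_\infty$ be the limit, under norms, of the $p$-parts of the degree zero class groups. If a character $\chi$ of $\Delta$ is ramified at $\mathfrak p$ (types 1 and 2 in \cite{BC}), then $C_\infty(\chi)$ is finitely generated and its Fitting ideal is generated by the value $\Theta^\sharp_\infty(1,\chi)$ of a Stickelberger series \cite[Theorems 5.21 and 5.22]{BC}. The other characters (type 3) are studied at finite level in \cite{BBC}. Later Bley and Popescu \cite{BP} proved equivariant Main Conjectures for Tate modules of Picard $1$-motives and for Ritter--Weiss modules, in the towers of ray class fields split at $\infty$.

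\noindent These theorems concern \'etale $p$-divisible groups, and the ideals they compute see only the zeros of the Stickelberger series which are $p$-adic units. The Jacobians $J_K$ of the layers $K$ of $\cF/F$ are, however, very far from ordinary: the ratio of $p$-rank to genus tends to $0$. The study of the whole group $J_K[p^\infty]$ in a tower goes back to Mazur and Wiles \cite{MW}. Its \'etale and multiplicative parts were described by Crew \cite{Crew} and Cais \cite{Cais}. The local-local part is treated in \cite{Cais} and \cite{CL} for unramified towers. In ramified towers the limit of its Dieudonn\'e modules is not finitely generated over the Iwasawa algebra \cite{Cais}, and Booher and Cais observed that adjoining Frobenius and Verschiebung does not help \cite[Section 1.1]{BoCa}. For certain $\Zp$-towers over the projective line, an Iwasawa theory of the Frobenius kernels is developed in \cite{BCKU}.

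\subsection{Our results}
We prove a Main Conjecture and a structure theorem which cover the local-local part. We work in the following generality.

\begin{defi}\label{DefTower}
A {\em ramified tower} is an abelian extension $\cF/F$ such that
\begin{itemize}
\item $G_\infty:=\Gal(\cF/F)=\Delta\times\Gamma$, with $\Gamma$ pro-$p$ and $\Delta$ finite of order prime to $p$;
\item the set $S$ of wildly ramified places is finite and nonempty, and every place of $S$ has infinite inertia group.
\end{itemize}
\end{defi}

\noindent Every Hayes tower is a ramified tower with $S=\{\mathfrak p\}$, whatever the class number of $F$ and the degree of $\infty$. So is every ramified $\Zp^d$-extension ($d\leqslant\infty$) with finite ramification locus.

\noindent Let $q=p^r$ be the order of the constant field of $F$ and put $\Lambda=\Zp\llbracket G_\infty\rrbracket$. Let $\Theta_\infty(X)\in\Lambda\llbracket X\rrbracket$ be the Stickelberger series without the Euler factors at $S$, let $\Theta_K(X)$ be its image at a finite layer $K$ with group $G_K$, and let $\iota$ be the involution $g\mapsto g^{-1}$.

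\subsubsection{Jacobians}
Let $D(K)$ be the Cartier module of the formal group of $J_K$. It determines $J_K[p^\infty]$, because the \'etale part is dual to the multiplicative one. It is a module over the commutative ring
\[ \E=\varprojlim_m \Z[\Fr,\Ve]/(\Fr\Ve-p,\Ve^m), \]
and our Iwasawa module is $D_\infty=\varprojlim D(K)$, the limit being taken under norms. The role played by Picard $1$-motives in \cite{BC} is taken here by generalized Jacobians, attached to certain Galois-free lattices $L$ at the places of $S$ ({\em moduli}, see Definition \ref{DefModulus}). We write $D(K,L)$ for their Cartier modules. Their tangent spaces are projective over $\Fp[G_K]$, of rank $h=h(K,L)$, say.

\begin{teo2}{\rm (Theorems \ref{ThmFinite}, \ref{ThmMC} and \ref{ThmStructure})}
Let $\cF/F$ be a ramified tower.
\begin{enumerate}
\item[(a)] There is a canonical isomorphism $D_\infty\simeq\varprojlim_K\varprojlim_L D(K,L)$. Each $D(K,L)$ has projective dimension at most one over $\E[G_K]$, and
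\[ \Fitt_{\E[G_K]}\big(D(K,L)\big)=\big(\Fr^{h}\,\Theta_K^\iota(\Fr^{-r})\big). \]
Thus the limit $\NFitt(D_\infty)$ of the normalized ideals $\Fr^{-h}\Fitt(D(K,L))$ is generated by $\Theta^\iota_\infty(\Fr^{-r})$.
\item[(b)] The multiplicative part $D_\infty^{\mult}$ is finitely generated and projective over $\Lambda$, and its Fitting ideal over $\Lambda\llbracket\Fr^{\widehat\Z}\rrbracket$ is generated by $\Theta^\iota_\infty(\Fr^{-r})$.
\item[(c)] Let $\E_q=W(\Fq)\llbracket\Fr,\Ve\rrbracket$ be the completed Dieudonn\'e ring of $\Fq$. The local-local part of $D_\infty$ is
\[ D_\infty^{\loc}\simeq\prod_{n\in\N}\E_q\llbracket G_\infty\rrbracket . \]
\end{enumerate}
\end{teo2}

\noindent The ideal in (a) detects every zero of slope in $[0,1)$ of every $L$-function of the tower, and the functional equation then gives those of slope $1$. Its definition uses the quotients $D(K,L)$ of $D_\infty$. Part (c) shows that some such extra datum is unavoidable, since $D_\infty^{\loc}$ depends only on $q$ and $G_\infty$.

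\noindent The formula for $D(K,L)$ holds for every finite abelian extension $K/F$, with arbitrary ramification. From it we deduce that the Fitting ideal of $D(K)$ itself is the product of $\Fr^h\Theta_K^\iota(\Fr^{-r})$ and a factor defined by semilocal data at $S$ (Theorem \ref{ThmJacobian}). We give generators for this factor, but not a closed formula.

\subsubsection{Class groups}
Let $C(K)$ be the $p$-part of the degree zero class group of $K$. Putting $\Fr=1$ we obtain

\begin{teo2}{\rm (Theorem \ref{ThmClass})}
Let $\cF/F$ be a ramified tower. The Pontrjagin dual of $\varinjlim C(K)$ is finitely presented over $\Lambda$, with Fitting ideal $(\Theta^\iota_\infty(1))$. If a character $\chi$ of $\Delta$ is nontrivial on the decomposition group of every place of $S$, then $C_\infty(\chi)$ is finitely presented, with Fitting ideal $(\Theta_\infty(1,\chi))$.
\end{teo2}

\noindent The second assertion contains the theorem of \cite{BC} and removes its two standing hypotheses. The first one holds for all characters at once.

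\subsubsection{Method}
We describe the Cartier modules by Witt vectors, push them down to the affine line and apply Dwork's trace formula \cite{Dwork}. Its denominator is a polynomial in $p\Fr^{-1}=\Ve$ with constant term $1$, hence a unit. We do not use \cite{GP}. Computing determinants on quotients by shrinking lattices is an idea of Anderson \cite{And} and Taelman \cite{Tael}. Cohomologically trivial lattices at wild places are used in \cite{FGHP} for Drinfeld modules and in \cite{BKK} for leading terms of $L$-functions of abelian varieties. The passage to the limit rests on the decay of traces in deeply ramified extensions, as in Coates and Greenberg \cite{CG}. The semilocal factor of Theorem \ref{ThmJacobian} is a version of Kataoka's shifted Fitting ideals \cite{Kat}.

\subsection{Setting and notations}
\begin{itemize}
\item For a place $\nu$ of $F$, we write $F_\nu$, $O_\nu$, $\pi_\nu$, $\F_\nu$ and $d_\nu$ for the completion, its valuation ring, a uniformizer, the residue field and the degree over $\Fq$.
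\item $K/F$ is a finite abelian extension with group $G=G_K$, constant field $\F_K$ and smooth projective curve $X_K$. The set $S$ is a finite nonempty set of places of $F$ containing those which are wildly ramified in $K$.
\item $K_S$ is the product of the completions of $K$ above $S$, and $O_{K,S}$ is the product of their valuation rings (we write $K_\nu$ and $O_{K,\nu}$ for a single place $\nu$ of $F$). We put $O_S=O_{F,S}$ and $\pi=(\pi_\nu)_{\nu\in S}\in O_S$. The ring $B=B_{K,S}$ of $S$-integers of $K$ is discrete and cocompact in $K_S$.
\item $W$ and $W_m$ denote $p$-typical Witt vectors, also for rings without unit, and $[\,\cdot\,]$ is the Teichm\"uller map.
\item $\Zp[G]$ is a finite product of local rings. Ranks $h$, powers $\Fr^h$, bases and determinants are taken on each factor separately.
\end{itemize}

\section{Stickelberger series and Cartier modules}

In this section we introduce the two sides of the formula at finite level. Put $R=\E[G]$. The ring $\E$ is a noetherian domain with $\E/\Ve\E=\Fp[\Fr]$. Hence $\Fr$ is not a zero divisor in $R/\Ve^mR$, and we have inclusions
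\begin{equation}\label{EqIncl}
R/\Ve^mR\ \hookrightarrow\ (R/\Ve^mR)[\Fr^{-1}]=(\Z/p^m)[G][\Fr,\Fr^{-1}] .
\end{equation}

\subsection{Stickelberger series}
For $\nu\notin S$ the inertia group $I_\nu\subseteq G$ has order prime to $p$. Let $\phi_\nu\in\Zp[G]$ be the average of the $|I_\nu|$ Frobenius elements at $\nu$.

\begin{defi}
The {\em Stickelberger series} of $(K,S)$ is
\[ \Theta_K(X)=\prod_{\nu\notin S}\big(1-\phi_\nu^{\iota}X^{d_\nu}\big)^{-1}\in\Zp[G]\llbracket X\rrbracket . \]
\end{defi}

\noindent For fixed $S$ these series are compatible with projections, so in a tower they have a limit $\Theta_\infty(X)$. In the setting of \cite{BC}, with $S=\{\mathfrak p\}$, the Euler factor at $\infty$ is $1$ for characters of type 1 and $(1-X)^{-1}$ for those of type 2. So our $\Theta_\infty(X,\chi)$ is their $\Theta^\sharp_\infty(X,\chi)$.

\noindent A character $\psi$ of $G$ sends $\Theta^\iota_K(X)$ to the Artin $L$-function $L_S(\psi,X)$. By Weil's theorem this is a polynomial, unless $\psi$ comes from the constant field extension. In that case, as $S\neq\emptyset$, its only denominator is $1-\zeta qX$ with $\zeta^{|G|}=1$. Therefore
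\[ \big(1-(qX)^{|G|}\big)\Theta_K^\iota(X)\in\Zp[G][X]. \]
Since $1-(q\Fr^{-r})^{|G|}=1-\Ve^{r|G|}$ is a unit of $\E$, we can define
\[ \theta_K:=\Theta_K^\iota(\Fr^{-r})\in R[\Fr^{-1}] . \]
Modulo $p^m$ the series $\Theta_K^\iota(X)$ is a polynomial, and its value at $\Fr^{-r}$ is the image of $\theta_K$ in the right hand side of \eqref{EqIncl}.

\subsection{Normalized Fitting ideals}
An $\E$-module is {\em reduced} if $\Ve$ is injective on it and it is $\Ve$-adically complete (which includes separated). For an $\Fp$-algebra $N$, with or without unit, $W(N)$ is reduced and $W(N)/\Ve=N$. Here $\Fr$ raises each Witt component to the $p$-th power.

\begin{lemma}\label{LemNak}
Let $f:M\to M'$ be a map of $\E$-modules, with $M$ complete and $M'$ reduced. If $f$ is injective modulo $\Ve$, then it is injective and its cokernel is reduced. If $f$ is bijective modulo $\Ve$, then it is bijective.
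\end{lemma}

\begin{proof}
By induction on $m$, $f(y)\in\Ve^mM'$ implies $y\in\Ve^mM$. So $f$ is injective modulo every $\Ve^m$. In the limit, $f$ is injective with complete cokernel. If $\Ve y'=f(y)$, then $y=\Ve z$ and $y'=f(z)$, so $\Ve$ is injective on the cokernel. Finally, a complete module which vanishes modulo $\Ve$ is zero.
\end{proof}

\noindent The proof applies to any abelian groups with an endomorphism, so we may also use the lemma with $\Fr$ in place of $\Ve$. Note that a profinite group is complete for any topologically nilpotent continuous endomorphism.

\begin{defi}
An $R$-module $M$ is {\em regular} if it is reduced and $M/\Ve M$ is a finite projective $\Fp[G]$-module. If $h$ is the rank of $M/\Ve M$, the {\em normalized Fitting ideal} of $M$ is the $R$-module
\[ \NFitt(M)=\Fr^{-h}\Fitt_R(M)\subset R[\Fr^{-1}] . \]
\end{defi}

\begin{lemma}\label{LemFitt}
Let $M$ be regular of rank $h$.
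\begin{enumerate}
\item[(a)] $M$ is the cokernel of an $h\times h$ matrix $A$ over $R$ whose determinant is not a zero divisor.
\item[(b)] Let $u_1,\dots,u_h\in M/\Ve^mM$ lift a basis of $M/\Ve M$, and suppose that $\Fr u_j=\sum_k c_{kj}u_k$ for a matrix $C=(c_{kj})$ over $\Zp[G]$. Then $\det(\Fr-C)$ generates the image of $\Fitt_R(M)$ in $R/\Ve^mR$. The same holds for $M$ and $R$ themselves.
\item[(c)] $\NFitt$ is multiplicative on short exact sequences of regular modules. If $\Fr M=0$, then $\NFitt(M)=R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Lift a basis of $M/\Ve M$ to $M$. By completeness the lifts generate $M$. Expressing their images under $\Fr$, we get a relation matrix $A=\Fr-C_0-\Ve C_1$, with $C_0$ over $\Zp[G]$ and $C_1$ over $R$. For any relation matrix of this shape, ${\rm Coker}(A)\to M$ is bijective modulo $\Ve$, hence bijective by Lemma \ref{LemNak}. Modulo $\Ve$, $\det A$ is the characteristic polynomial of $\Fr$ on $M/\Ve M$. This is monic, so $\det A$ is not a zero divisor.

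(b) As $\Fr-C$ is a relation matrix for $M/\Ve^mM$, we have $\det(\Fr-C)=u\det A$ for some $u\in R/\Ve^mR$. The two determinants reduce to the same monic polynomial modulo $\Ve$. So $u\equiv1\pmod\Ve$ and $u$ is a unit.

(c) A short exact sequence of regular modules remains exact modulo $\Ve$, so the matrix $A$ of the middle term can be chosen block triangular. If $\Fr M=0$, take $C=0$ in (b).
\end{proof}

\subsection{Jacobians and generalized Jacobians}
Put
\[ H(K)=W(K_S)/W(B),\qquad D(K)=W(K_S)/\big(W(B)+W(O_{K,S})\big). \]
Both are reduced, by Lemma \ref{LemNak} applied to $W(B)\to W(K_S)$ and to $W(O_{K,S})/W(\F_K)\to H(K)$. The usual description $H^1(X_K,\mathcal O)=K_S/(B+O_{K,S})$ gives, by d\'evissage,
\[ D(K)/\Ve^m=H^1(X_K,W_m\mathcal O). \]
So $D(K)=H^1(X_K,W\mathcal O)$, which is the Cartier module of the formal Picard group of $X_K$ \cite{AM}.

\noindent The ring $\Fp[G]$ is self-injective, so a quotient of a projective module by a projective submodule is projective. By the normal basis theorem, $K_S$ is free of rank one over $F_S[G]$. By Noether's theorem on tame extensions, $B$ is projective over $B_{F,S}[G]$, and $O_{K,\nu}$ is free over $O_\nu[G]$ for $\nu\notin S$. In particular $H(K)/\Ve=K_S/B$ is projective over $\Fp[G]$.

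\begin{defi}\label{DefModulus}
A {\em modulus} for $(K,S)$ is a lattice $L=O_S[G]\,b$, where $b$ generates $K_S$ over $F_S[G]$, such that $L\cdot L\subseteq\pi L$.
\end{defi}

\noindent For any generator $b$, the lattice $O_S[G]\pi^nb$ is a modulus when $n$ is large. So the moduli form a basis of neighbourhoods of $0$ in $K_S$. If $L$ is a modulus, so is $aL$ for any $a\in O_S\cap F_S^\times$. The elements of $L$ are topologically nilpotent, hence $L\subset O_{K,S}$ and $L\cap B=0$.

\noindent More generally, call $N$ {\em admissible} if it is an open $G$-stable subring (without unit) of some modulus and is projective over $\Fp[G]$. Then $W(N)$ embeds in $H(K)$, and
\[ D(K,N):=H(K)/W(N) \]
is regular, with $D(K,N)/\Ve=K_S/(B+N)$. We denote its rank by $h(K,N)$.

\noindent For a modulus $L$, pinch the points of $X_K$ above $S$ to one point with completed local ring $\Fq\oplus L$. Then $D(K,L)$ is the group $H^1(W\mathcal O)$ of this singular curve, that is, the Cartier module of the formal group of its generalized Jacobian.

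\section{Stickelberger series and Jacobians: finite level}

Our goal here is the equality $\NFitt(D(K,L))=\theta_KR$. We first see how the left hand side depends on $L$ and $S$, and then compute it for a convenient choice.

\subsection{Changing the modulus and the set $S$}

\begin{lemma}\label{LemLattice}
Let $L$ be a modulus and let $t\in\pi O_S\cap F_S^\times$. Let $N\subset K_S$ be a compact open $G$-stable subgroup which is projective over $\Fp[G]$. For all large $i$, the group $t^iN$ is admissible and
\[ \NFitt(D(K,t^iN))=\NFitt(D(K,L)). \]
\end{lemma}

\begin{proof}
Suppose that $N_1\subseteq N_2$ are admissible and $N_2\cdot N_2\subseteq N_1$. In the exact sequence of regular modules
\[ 0\to W(N_2)/W(N_1)\to D(K,N_1)\to D(K,N_2)\to0 \]
the first term is killed by $\Fr$. By Lemma \ref{LemFitt}(c), the other two have the same normalized Fitting ideal. Multiplying by one uniformizer $\pi_\nu$ at a time, we see that all the $D(K,t^jL)$, $j\geqslant0$, have the same normalized Fitting ideal.

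Now choose $c\geqslant1$ with $t^cL\subseteq N\subseteq t^{-c}L$. For $i\geqslant3c$ we have
\[ t^iN\cdot t^iN\subseteq t^{2i-2c}L\subseteq t^{i+c}L\subseteq t^iN\subseteq L . \]
So $t^iN$ is admissible, and we conclude by taking $N_1=t^{i+c}L$ and $N_2=t^iN$.
\end{proof}

\begin{lemma}\label{LemEuler}
For $\nu\notin S$ the module $M_\nu=W(O_{K,\nu}/\pi_\nu)$ is regular and
\[ \NFitt(M_\nu)=(1-\phi_\nu\Fr^{-rd_\nu})R . \]
If $\nu$ is unramified, then $M_\nu$ is free over $\Zp[G]$ and $\det(1-T\Fr\mid M_\nu)=1-\phi_\nu T^{rd_\nu}$.
\end{lemma}

\begin{proof}
Put $n=rd_\nu$. If $\nu$ is unramified, $M_\nu$ is free of rank one over $W(\F_\nu)[G]$, and $\Fr^n$ acts on it as $\phi_\nu$. After extending scalars from $\Zp$ to $W(\F_\nu)$, it becomes a sum of $n$ free modules of rank one, permuted cyclically by $\Fr$. So the characteristic polynomial of $\Fr$ over $\Zp[G]$ is $T^n-\phi_\nu$, and Lemma \ref{LemFitt}(b) applies.

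In general $\nu$ is tame, so $O_{K,\nu}$ contains an element of trace $1$. By Higman's criterion, every $O_{K,\nu}$-module with a semilinear action of $G$ is projective over $\Fp[G]$. Let $\mathfrak m$ be the radical of $O_{K,\nu}$. For $j\geqslant1$ the module $W(\mathfrak m^j)/W(\mathfrak m^{j+1})$ is then regular and killed by $\Fr$. So we may replace $M_\nu$ with $W(O_{K,\nu}/\mathfrak m)$. On the direct factor $\Zp[G/I_\nu]$ of $\Zp[G]$ we are in the unramified case. On the complementary factor both this module and $\phi_\nu$ vanish.
\end{proof}

\begin{lemma}\label{LemS}
Let $L$ be a modulus for $S$, let $\nu\notin S$ and put $S'=S\cup\{\nu\}$. Then $L'=L\times\pi_\nu O_{K,\nu}$ is a modulus for $S'$, and
\[ \NFitt(D(K,L'))=(1-\phi_\nu\Fr^{-rd_\nu})\NFitt(D(K,L)). \]
\end{lemma}

\begin{proof}
The first claim follows from Noether's theorem. Put $B'=B_{K,S'}$. We have
\[ B'\cap(L\times O_{K,\nu})=B\cap L=0 . \]
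Hence the natural map $M_\nu\to D(K,L')$ is injective modulo $\Ve$, so it is injective with reduced cokernel $D'$. Extension by zero induces a map $D(K,L)\to D'$. Modulo $\Ve$ this is
\[ K_S/(B+L)\longrightarrow K_{S'}/(B'+L\times O_{K,\nu}). \]
It is injective because $B'\cap O_{K,\nu}=B$, and surjective because $B'+O_{K,\nu}=K_\nu$ by strong approximation. So $D'\simeq D(K,L)$, and we apply Lemmas \ref{LemFitt}(c) and \ref{LemEuler}.
\end{proof}

\subsection{A trace formula}
The next lemma is Dwork's trace formula for the affine line, with matrix coefficients. Put $\mathcal A=\Zp[G]$. For a monic irreducible $P\in\Fp[x]$, let $\widetilde P\in\Zp[x]$ be the monic lift whose roots are Teichm\"uller representatives.

\begin{lemma}\label{LemDwork}
Let $E=\sum_nE_nx^n$ be an $s\times s$ matrix over $\mathcal A[x]$, and put $\varphi_E(f)=E(x)f(x^p)$ for column vectors $f$. Let $(p-1)i>\deg E$ and let $C$ be the block matrix $(E_{pa-b})_{0<b,a<i}$. Then
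\[ \prod_P{\det}_{\mathcal A}\big(1-T\varphi_E\mid(\mathcal A[x]/\widetilde P)^s\big)^{-1}
=\frac{\det(1-TC)}{\det(1-pTC)\det(1-pTE_0)} . \]
\end{lemma}

\begin{proof}
We have $\varphi_E^k(f)=E^{(k)}(x)f(x^{p^k})$, where $E^{(k)}(x)=E(x)E(x^p)\cdots E(x^{p^{k-1}})$. The operator $\varphi_E$ preserves $\mathcal A[x]^s$ and $x^{-i}\mathcal A\llbracket x^{-1}\rrbracket^s$, and $C$ is its matrix on the quotient of $\mathcal A((x^{-1}))^s$ by their sum. Since $\deg E^{(k)}<(p^k-1)i$, it follows that
\[ \tr C^k=\sum_{a>0}\tr E^{(k)}_{(p^k-1)a} . \]
Evaluating at the roots of $\widetilde P$, we see that the trace of $\varphi_E^k$ on $(\mathcal A[x]/\widetilde P)^s$ is the sum of $\tr E^{(k)}(\zeta)$ over the roots $\zeta$ with $\zeta^{p^k}=\zeta$. The sum of these traces over all $P$ is
\[ \sum_{\zeta^{p^k}=\zeta}\tr E^{(k)}(\zeta)=p^k\tr E_0^k+(p^k-1)\tr C^k . \]
Multiply by $T^k/k$, sum over $k\geqslant1$ and exponentiate in $\Qp[G]\llbracket T\rrbracket$.
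\end{proof}

\subsection{Fitting ideals for generalized Jacobians}

\begin{teo}\label{ThmFinite}
Let $K/F$ be a finite abelian extension, let $S$ be a finite nonempty set of places containing the wildly ramified ones, and let $L$ be a modulus. Then $D(K,L)$ has projective dimension at most one over $R=\E[G]$, and
\[ \Fitt_R\big(D(K,L)\big)=\big(\Fr^{h(K,L)}\,\Theta^\iota_K(\Fr^{-r})\big). \]
\end{teo}

\begin{proof}
The first claim is Lemma \ref{LemFitt}(a). We have to show that $\NFitt(D(K,L))=\theta_KR$.

\smallskip
\noindent{\em Step 1: reduction to the affine line.} By Lemma \ref{LemS}, adding a place to $S$ multiplies both sides by the same Euler factor, which is not a zero divisor. So we may enlarge $S$, and we do so by a well known device of Abhyankar. Choose $y\in F$ with $F/\Fp(y)$ finite and separable. Choose $n$ such that the places of $S$, and the places of $F$ ramified in $K/F$ or in $F/\Fp(y)$, all lie over $\mathbb P^1(\F_{p^n})$. Put
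\[ z=y^{p^n}-y,\qquad x=z^p+z^{-1}. \]
The maps $y\mapsto z$, from $\mathbb A^1$ to $\mathbb A^1$, and $z\mapsto x$, from $\mathbb G_m$ to $\mathbb A^1$, are finite \'etale. Replacing $S$ with the set of poles of $x$, we may therefore assume that $K/F$ is unramified outside $S$ and that $B$ is finite \'etale over $\Fp[x]$.

The module $B$ is projective of constant rank $s=[F:\Fp(x)]$ over $\Fp[G][x]$. Modulo nilpotents this ring is a product of principal ideal domains, so $B$ has a basis $e_1,\dots,e_s$. This is also a basis of $K_S$ over $\Fp[G]((x^{-1}))$. Put
\[ N_i=x^{-i}\bigoplus_{j=1}^s\Fp[G]\llbracket x^{-1}\rrbracket e_j . \]
By Lemma \ref{LemLattice}, $\NFitt(D(K,L))=\NFitt(D(K,N_i))$ for large $i$. The module $D(K,N_i)/\Ve$ is free over $\Fp[G]$ on the elements $x^{-a}e_j$ with $0<a<i$.

\smallskip
\noindent{\em Step 2: a presentation modulo $\Ve^m$.} Fix $m\geqslant1$. Let $\widetilde B$ be the finite \'etale $(\Z/p^m)[x]$-algebra lifting $B$. By \'etaleness, the action of $G$ lifts uniquely to $\widetilde B$, and the $p$-th power map lifts uniquely to a ring endomorphism $\varphi$ with $\varphi(x)=x^p$. The kernel of $W_m(B)\to B$ is nilpotent, so there is also a unique ring homomorphism
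\[ \lambda:\widetilde B\to W_m(B),\qquad\lambda(x)=[x], \]
which lifts $\widetilde B\to B$. By uniqueness, $\varphi$ and $\lambda$ commute with $G$, and $\lambda\varphi=\Fr\lambda$.

As $\widetilde B$ is flat over $\Z/p^m$, any lifts $\tilde e_j$ of the $e_j$ form a basis of $\widetilde B$ over $(\Z/p^m)[G][x]$. Choose a matrix $E$ over $\mathcal A[x]$ with $\varphi(\tilde e_j)=\sum_kE_{kj}\tilde e_k$. In this basis $\varphi$ is the reduction of $\varphi_E$ modulo $p^m$. For $a\in\Z$ put
\[ u_{a,j}=[x]^{-a}\lambda(\tilde e_j)\in W_m(K_S). \]
Then
\[ \Fr u_{a,j}=[x]^{-pa}\lambda(\varphi(\tilde e_j))=\sum_{n,k}(E_n)_{kj}\,u_{pa-n,k} . \]
If $a\leqslant0$, then $u_{a,j}\in W_m(B)$. Write $\lambda(\tilde e_j)=(e_j,b_{j,1},\dots,b_{j,m-1})$, so that
\[ u_{a,j}=(x^{-a}e_j,\ x^{-pa}b_{j,1},\ \dots,\ x^{-p^{m-1}a}b_{j,m-1}). \]
Take $i$ large enough for Step 1, and such that $(p-1)i>\deg E$ and all the $b_{j,l}$ lie in $N_{-i}$. Then $u_{a,j}\in W_m(N_i)$ for $a\geqslant i$.

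Consequently, in $D(K,N_i)/\Ve^m=W_m(K_S)/(W_m(B)+W_m(N_i))$, the element $u_{a,j}$ vanishes unless $0<a<i$. The remaining ones lift a basis of $D(K,N_i)/\Ve$, and $\Fr$ acts on them through the matrix $C$ of Lemma \ref{LemDwork}. By Lemma \ref{LemFitt}(b), the image of $\NFitt(D(K,L))$ in $(\Z/p^m)[G][\Fr^{\pm1}]$ is generated over $R$ by $\det(1-\Fr^{-1}C)$.

\smallskip
\noindent{\em Step 3: the determinant.} The algebra $\widetilde B/\widetilde P\widetilde B$ is \'etale over $\Z/p^m$ and lifts $B/PB$. So it is $\prod_{\nu\mid P}M_\nu/p^m$, with $\varphi$ acting as $\Fr$. By Lemma \ref{LemEuler}, the product in Lemma \ref{LemDwork} is congruent modulo $p^m$ to $\prod_{\nu\notin S}(1-\phi_\nu T^{rd_\nu})^{-1}=\Theta_K^\iota(T^r)$. Thus
\[ \det(1-TC)=\Theta_K^\iota(T^r)\det(1-pTC)\det(1-pTE_0)\quad\text{in }(\Z/p^m)[G][T]. \]
Substituting $T=\Fr^{-1}$ gives
\[ \det(1-\Fr^{-1}C)=\theta_K\cdot\det(1-\Ve C)\det(1-\Ve E_0)\quad\text{in }(\Z/p^m)[G][\Fr^{\pm1}], \]
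and the last two factors are units of $R$.

Let $\delta$ generate $\NFitt(D(K,L))$, and choose $c$ such that $\Fr^c\delta$ and $\Fr^c\theta_K$ lie in $R$. By \eqref{EqIncl} and the above, these two elements generate the same ideal of $R/\Ve^mR$ for every $m$. The ring $R$ is noetherian and $\Ve$-adically complete, so its ideals are closed. Hence $\delta R=\theta_KR$.
\end{proof}

\begin{osse}
Let $\psi$ be a character of $G$ and let $\alpha\in\overline{\mathbb Q}_p$ with $|p|<|\alpha|\leqslant1$. Then $\psi$ extends to $R$ by $\Fr\mapsto\alpha$ and $\Ve\mapsto p/\alpha$, and it sends $\theta_K$ to $L_S(\psi,\alpha^{-r})$. This is the sense in which the Fitting ideal detects all zeros of slope in $[0,1)$.

For example, take $F=\F_2(x)$, $S=\{\infty\}$ and $K=F(y)$ with $y^2+y=x^3$. Let $\sigma$ generate $G$. The lattice $L=O_S[G]x^{-4}y$ is a modulus with $h=3$, and the Fitting ideal of $D(K,L)$ is generated by
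\[ \frac{1+\sigma}2\cdot\frac{\Fr^3}{1-\Ve}+\frac{1-\sigma}2\cdot\Fr^2(\Fr+\Ve). \]
Here the \'etale Tate module is zero, and $\Fr+\Ve$ accounts for the supersingular curve $X_K$.
\end{osse}

\subsection{Fitting ideals for Jacobians}
Since $W(O_{K,S})\cap W(B)=W(\F_K)$, there is an exact sequence
\[ 0\to Q\to D(K,L)\to D(K)\to0,\qquad Q=W(O_{K,S})/\big(W(L)+W(\F_K)\big). \]
The module $Q$ involves only the completions above $S$ and the constant field. Let $\mathcal R={\rm Frac}(\E)[G]$. We define $\mathcal E(Q)\subset\mathcal R$ as the $R$-module generated by $1$ and by the determinants of all square matrices $Z$ over $\mathcal R$ such that
\[ Z\equiv\big(f_k(y_j)\big)_{k,j}\pmod R\quad\text{for some }y_j\in Q\text{ and }f_k\in\Hom_R(Q,\mathcal R/R). \]

\begin{teo}\label{ThmJacobian}
In the setting of Theorem \ref{ThmFinite},
\[ \Fitt_R\big(D(K)\big)=\Fr^{h(K,L)}\,\Theta_K^\iota(\Fr^{-r})\cdot\mathcal E(Q). \]
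\end{teo}

\begin{proof}
Using Lemma \ref{LemFitt}(a), identify $M=D(K,L)$ with $A^{-1}R^h/R^h\subset(\mathcal R/R)^h$, and write $Q=\Omega/R^h$. Then $D(K)\simeq R^h/A\Omega$. Hence $\Fitt_R(D(K))=\det A\cdot\mathcal J$, where $\mathcal J$ is generated by the determinants of the $h\times h$ matrices with columns in $\Omega$. By Theorem \ref{ThmFinite} it is enough to show that $\mathcal J=\mathcal E(Q)$. Taking the coordinate maps for the $f_k$, we get $\mathcal J\subseteq\mathcal E(Q)$.

The coordinate maps generate $\Hom_R(M,\mathcal R/R)$, because any such homomorphism lifts to a map $A^{-1}R^h\to\mathcal R$ which sends $R^h$ into $R$. On torsion modules $\Hom_R(-,\mathcal R/R)=\Ext^1_R(-,R)$. Moreover
\[ \Ext^2_R(D(K),R)\simeq\Ext^2_\E(D(K),\E)=0, \]
by Lemma \ref{LemFitt}(a) for the trivial group. So the coordinate maps also generate $\Hom_R(Q,\mathcal R/R)$. Every matrix $Z$ as above is therefore of the form $C_1Y+C_2$, where $C_1$ and $C_2$ have entries in $R$ and the columns of $Y$ lie in $\Omega$. By the Cauchy--Binet formula, $\det Z$ is an $R$-linear combination of $1$ and of minors of $Y$. All of these lie in $\mathcal J$, since $\Omega$ contains the standard basis of $R^h$.
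\end{proof}

\section{Stickelberger series and Jacobians: infinite level}

From now on $\cF/F$ is a ramified tower, $S$ is as in Definition \ref{DefTower}, and $K$ runs through the finite subextensions of $\cF/F$. We put $K_0=\cF^\Gamma$.

\noindent The $W_m(L)$ form a basis of compact open subgroups of $W_m(K_S)$. They meet $W_m(B)$ trivially, and $D(K,L)/\Ve^m$ is finite. Hence $H(K)$ is profinite and
\begin{equation}\label{EqH}
H(K)=\varprojlim_{m,L}D(K,L)/\Ve^m=\varprojlim_LD(K,L).
\end{equation}
We shall use freely the exactness of inverse limits of profinite groups. By Fitting's lemma, each profinite $\E$-module splits functorially as $M=M^{\mult}\oplus M^{\loc}$, with $\Fr$ bijective on $M^{\mult}$ and topologically nilpotent on $M^{\loc}$. For $D(K)$ these summands correspond to the multiplicative and local-local parts of $J_K[p^\infty]$.

\subsection{Norm maps}
For $K\subseteq K'$, the sum of the elements of $\Gal(K'/K)$ defines a trace map $W(K'_S)\to W(K_S)$. It induces $\E$-linear maps $H(K')\to H(K)$ and $D(K')\to D(K)$. The second one is the map given by the norm $J_{K'}\to J_K$, and we put $D_\infty=\varprojlim D(K)$.

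\begin{prop}\label{PropControl}
\begin{enumerate}
\item[(a)] The trace induces an isomorphism from the $\Gal(K'/K)$-coinvariants of $H(K')$ onto $H(K)$.
\item[(b)] The natural map $\varprojlim H(K)\to D_\infty$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The modules $K'_S$ and $B_{K',S}$ are projective over $\Fp[\Gal(K'/K)]$. So the trace identifies their coinvariants with their invariants, which are $K_S$ and $B_{K,S}$. Our map is therefore bijective modulo $\Ve$, and Lemma \ref{LemNak} applies.

(b) The sequences $W(O_{K,S})\to H(K)\to D(K)\to0$ are exact, so it is enough to show that $\varprojlim W(O_{K,S})=0$. This limit is $\Ve$-adically complete, and its quotient by $\Ve$ is $\varprojlim O_{K,S}$, taken with respect to traces.

Let $\nu\in S$ and let $w$ be a place of $K'$ above $\nu$. By the conductor-discriminant formula, the valuation of the different of $K'_w/F_\nu$, normalized on $F_\nu$, is the mean of the conductor exponents of the characters of $\Gal(K'_w/F_\nu)$. If the largest exponent is positive, the characters with smaller exponent form a proper subgroup. So the mean is at least half of the largest exponent. The latter tends to infinity with $K'$, by local class field theory, because the inertia group of $\nu$ in $G_\infty$ is infinite.

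Fix $K$ and $n$. By transitivity of the different, for large $K'$ the different of $K'/K$ is divisible by $\pi^n$ at all places above $S$. This means that the trace maps $O_{K',S}$ into $\pi^nO_{K,S}$. Hence $\varprojlim O_{K,S}=0$.
\end{proof}

\subsection{The Main Conjecture}
Proposition \ref{PropControl} and \eqref{EqH} show that every $D(K,L)$ is canonically a quotient of $D_\infty$, although $D_\infty$ was defined by means of abelian varieties only. Put $\E\llbracket G_\infty\rrbracket=\varprojlim\E[G_K]$ and
\[ \Theta^\iota_\infty(\Fr^{-r})=(\theta_K)_K\in\varprojlim_K\E[G_K][\Fr^{-1}]. \]

\begin{teo}[Main Conjecture]\label{ThmMC}
For every $K$, the module of (topological) $\Gal(\cF/K)$-coinvariants of $D_\infty$ is $\varprojlim_LD(K,L)$, and
\[ D_\infty\simeq\varprojlim_K\varprojlim_LD(K,L). \]
The ideals $\NFitt(D(K,L))$ are independent of $L$ and form a projective system in $K$. Their limit is
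\[ \NFitt(D_\infty)=\Theta^\iota_\infty(\Fr^{-r})\,\E\llbracket G_\infty\rrbracket . \]
\end{teo}

\begin{proof}
The first part follows from Proposition \ref{PropControl} and \eqref{EqH}. By Theorem \ref{ThmFinite} we have $\NFitt(D(K,L))=\theta_K\E[G_K]$, and $\theta_K$ is not a zero divisor by Lemma \ref{LemFitt}(a). So multiplication by the compatible elements $\theta_K$ is an isomorphism of projective systems $\E[G_K]\to\NFitt(D(K,L))$. Now take the limit.
\end{proof}

\subsection{The structure of $D_\infty$}
Let $\Zp\llbracket\Fr^{\widehat\Z}\rrbracket=\varprojlim_{m,n}\E/(\Ve^m,\Fr^n-1)$. This is the completed group ring of $\widehat\Z$ with generator $\Fr$, and it acts on multiplicative parts. Let $\E_q$ be the $(\Fr,\Ve)$-adic completion of the Dieudonn\'e ring $W(\Fq)[\Fr,\Ve]$, with its usual semilinear relations. It acts on the local-local parts of $H(K)$ and $D(K)$.

\begin{teo}\label{ThmStructure}
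\begin{enumerate}
\item[(a)] $D^{\mult}_\infty$ is a finitely generated projective $\Lambda$-module, and
\[ \Fitt_{\Lambda\llbracket\Fr^{\widehat\Z}\rrbracket}(D_\infty^{\mult})=\big(\Theta^\iota_\infty(\Fr^{-r})\big). \]
\item[(b)] There is an isomorphism of topological $\E_q\llbracket G_\infty\rrbracket$-modules
\[ D_\infty^{\loc}\simeq\E_q\llbracket G_\infty\rrbracket^{\N}. \]
\end{enumerate}
\end{teo}

\begin{proof}
(a) As $\Fr$ is topologically nilpotent on $W(L)$, we have
\[ H(K)^{\mult}=D(K,L)^{\mult}=D(K,L)\otimes_\E\Zp\llbracket\Fr^{\widehat\Z}\rrbracket . \]
On this module $\Ve=p\Fr^{-1}$. So it has no $p$-torsion, and its reduction modulo $p$ is a direct summand of $D(K,L)/\Ve$. Hence it is finitely generated and projective over $\Zp[G_K]$.

Work on one local factor of $\Lambda$, and lift a basis of $H(K_0)^{\mult}$ to $D_\infty^{\mult}$. By Proposition \ref{PropControl} and Nakayama's lemma, the lifts give a basis of $H(K)^{\mult}$ for every $K\supseteq K_0$, and so a basis of $D_\infty^{\mult}$. If $C$ is the matrix of $\Fr$ in this basis, the Fitting ideal is generated by $\det(\Fr-C)$. By Theorem \ref{ThmFinite} and base change, this element and $\Theta^\iota_\infty(\Fr^{-r})$ generate the same ideal at every finite level. Principal ideals of a profinite ring are closed, so they generate the same ideal in the limit.

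(b) We first note that $\Fr$ is injective on $H(K)/\Ve=K_S/B$. Indeed, let $y\in K_S$ with $y^p=b\in B$. The differential $db$ vanishes in a completion of $K$, so it vanishes, and $b=c^p$ for some $c\in B$. Since $K_S$ has no nilpotents, $y=c$. It follows that
\[ Y(K):=H(K)/(\Fr,\Ve)=H(K)^{\loc}/(\Fr,\Ve) \]
is the quotient of $K_S/B$ by a submodule isomorphic to $K_S/B$. So $Y(K)$ is projective over $\Fp[G_K]$.

Next we claim that $Y(K_0)\simeq\Fq[\Delta]^\N$. It is a second countable profinite module over the semisimple ring $\Fq[\Delta]$, so we only have to show that each simple module occurs in it infinitely often. Let $L$ be a modulus for $K_0$. It embeds with finite index in $H(K_0)/\Ve$, hence $L/\Fr L\to Y(K_0)$ has finite kernel. Put $d=\sum_{\nu\in S}d_\nu$. Then $L/\pi^iL$ is free of rank $id$ over $\Fq[\Delta]$, and $\Fr(\pi^iL)\subseteq\pi^{pi}L$. So $L/(\Fr L+\pi^{pi}L)$ is the quotient of a free module of rank $pid$ by a submodule with $id$ generators. It contains each simple module at least $(p-1)id$ times. Since $i$ is arbitrary, the claim follows.

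By Proposition \ref{PropControl}, $D_\infty^{\loc}=\varprojlim H(K)^{\loc}$ surjects onto $Y(K_0)$. Lift the standard topological basis of $\Fq[\Delta]^\N$ to a sequence in $D_\infty^{\loc}$ which tends to $0$. This gives compatible continuous maps
\[ \alpha_K:\E_q[G_K]^\N\longrightarrow H(K)^{\loc}\qquad(K\supseteq K_0). \]
Let $\bar\alpha_K:\Fq[G_K]^\N\to Y(K)$ be the reduction of $\alpha_K$ modulo $(\Fr,\Ve)$, and let $\Gamma_K$ be the $p$-group $\Gal(K/K_0)$. By Proposition \ref{PropControl}(a), $\bar\alpha_K$ is bijective on $\Gamma_K$-coinvariants. The augmentation ideal of $\Fp[\Gamma_K]$ is nilpotent, so $\bar\alpha_K$ is surjective. It splits over $\Fp[\Gamma_K]$, because $Y(K)$ is projective. So its kernel has trivial coinvariants, and is zero.

We now apply Lemma \ref{LemNak} twice. As $\Fr$ is injective on $H(K)^{\loc}/\Ve$, the map $\alpha_K$ is bijective modulo $\Ve$. As $\Ve$ is injective on $H(K)^{\loc}$, the map $\alpha_K$ is bijective. The limit of the $\alpha_K$ is the required isomorphism.
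\end{proof}

\begin{osse}
Consider the $\Zp$-extensions of $\Fq(t)$ which are totally ramified at $\infty$ and unramified elsewhere. They have $H(F)^{\mult}=0$, so they all have the same module $D_\infty\simeq\E_q\llbracket\Zp\rrbracket^\N$. On the other hand, the $L$-functions of their first layers can have arbitrarily many zeros, all of slope in $(0,1)$. So no invariant of the module $D_\infty$ alone can replace $\NFitt(D_\infty)$ in Theorem \ref{ThmMC}.
\end{osse}

\subsection{Fitting ideals for the class groups}
Put $C_\infty=\varprojlim C(K)$, with respect to norms, and $C(\cF)=\varinjlim C(K)$, with respect to extension of divisors. Duals carry the contragredient action of $G_\infty$. For a character $\chi$ of $\Delta$ we write $M(\chi)=M\otimes_{\Zp[\Delta]}\Zp[\chi]$, and $\Theta_\infty(X,\chi)$ denotes the image of $\Theta_\infty(X)$ in $\Lambda(\chi)\llbracket X\rrbracket$.

\begin{teo}\label{ThmClass}
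\begin{enumerate}
\item[(a)] The Pontrjagin dual $C(\cF)^\vee$ is isomorphic to $D_\infty/(\Fr-1)$. It is finitely presented over $\Lambda$, and
\[ \Fitt_\Lambda\big(C(\cF)^\vee\big)=\big(\Theta_\infty^\iota(1)\big). \]
\item[(b)] Suppose that $\chi$ is nontrivial on the decomposition group in $\Delta$ of every $\nu\in S$. Then $C_\infty(\chi)$ is finitely presented over $\Lambda(\chi)$, and
\[ \Fitt_{\Lambda(\chi)}\big(C_\infty(\chi)\big)=\big(\Theta_\infty(1,\chi)\big). \]
\end{enumerate}
\end{teo}

\begin{proof}
The Artin--Schreier--Witt sequence gives exact sequences
\[ 0\to H^1(\F_K,\Z/p^m)\to H^1_{\text{\'et}}(X_K,\Z/p^m)\to(D(K)/\Ve^m)^{\Fr=1}\to0 , \]
and the last term is $(D(K)^{\mult}/p^m)^{\Fr=1}$. By class field theory we obtain an equivariant isomorphism
\begin{equation}\label{EqASW}
C(K)^\vee\simeq\big(D(K)^{\mult}\otimes\Qp/\Zp\big)^{\Fr=1}.
\end{equation}
Inclusion and trace of Witt vectors induce restriction and corestriction on $H^1$. Under \eqref{EqASW} they are therefore dual to the norm and to the extension of divisors, respectively.

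(a) As $C(K)$ is finite, $\Fr-1$ is bijective on $D(K)^{\mult}\otimes\Qp$. The snake lemma turns \eqref{EqASW} into
\[ C(K)^\vee\simeq D(K)^{\mult}/(\Fr-1)=D(K)/(\Fr-1). \]
Taking the limit under traces, $C(\cF)^\vee\simeq D_\infty/(\Fr-1)=D_\infty^{\mult}/(\Fr-1)$. Now put $\Fr=1$ in Theorem \ref{ThmStructure}(a). In particular, $\det(\Fr-1\mid D_\infty^{\mult})$ generates $(\Theta^\iota_\infty(1))$.

(b) Write $M^*=\Hom_{\Zp}(M,\Zp)$, and let $\Fr$ act on it by transposition. By \eqref{EqASW}, $C(K)\simeq(D(K)^{\mult})^*/(\Fr-1)$. Consider the exact sequence of finite free $\Zp$-modules
\[ 0\to Z\to H(K)^{\mult}\to D(K)^{\mult}\to0 . \]
Here $Z$ is a quotient of $W(O_{K,S})^{\mult}=\bigoplus_wW(\F_w)$, where $w$ runs over the places above $S$. So $Z/(\Fr-1)$ is a quotient of $\bigoplus_{\nu\in S}\Zp[G_K/G_{K,\nu}]$, where $G_{K,\nu}$ is the decomposition group. By hypothesis its $\chi^{-1}$-part is zero. Thus $\Fr-1$ is surjective, hence bijective, on $Z(\chi^{-1})$, and so it is bijective on $Z^*(\chi)$. It follows that
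\[ C(K)(\chi)\simeq(H(K)^{\mult})^*(\chi)/(\Fr-1), \]
and norm maps correspond to restriction of linear forms.

The rule $f\mapsto\big(y\mapsto\sum_{g\in G_K}f(g^{-1}y)\,g\big)$ defines an $\iota$-semilinear isomorphism
\[ (H(K)^{\mult})^*\simeq\Hom_{\Zp[G_K]}\big(H(K)^{\mult},\Zp[G_K]\big)=\Hom_\Lambda\big(D_\infty^{\mult},\Zp[G_K]\big). \]
It takes restriction of linear forms to the projection $\Zp[G_{K'}]\to\Zp[G_K]$. Hence $\varprojlim(H(K)^{\mult})^*$ is $\Hom_\Lambda(D_\infty^{\mult},\Lambda)$, with the action twisted by $\iota$. So $C_\infty(\chi)$ is the cokernel of a square matrix whose determinant is the $\chi$-part of $\det(\Fr-1\mid D_\infty^{\mult})^\iota$. We conclude by (a).
\end{proof}

\noindent For a Hayes tower, part (b) covers the characters of types 1 and 2 of \cite{BC}, and those of type 3 which are nontrivial on the Frobenius at $\mathfrak p$.

\begin{osse}
In a Hayes tower, part (b) fails for every other nontrivial $\chi$. Indeed, $\mathfrak p$ then splits completely in the field $K_\chi\subseteq K_0$ cut out by $\chi$. Let $M$ be the maximal abelian pro-$p$ extension of $K_\chi$ unramified outside $\mathfrak p$. The reciprocity map identifies the inertia group of $\mathfrak p$ in $G_\infty$ with the whole of $O_{\mathfrak p}^\times$, so $M\cF/\cF$ is unramified by local class field theory. Hence $C_\infty(\chi)$ surjects onto $\Gal(M\cF/\cF)(\chi)=\Gal(M/K_\chi)(\chi)$. The group $\Gamma$ acts trivially on this module. It contains the $\chi$-part of the local $1$-units above $\mathfrak p$, so it has infinite $\Zp$-rank. Thus $C_\infty(\chi)$ is not finitely generated, and for these characters part (a) takes the place of part (b).
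\end{osse}

\begin{thebibliography}{99}

\bibitem{And} G.W. Anderson, ``An elementary approach to $L$-functions mod $p$'', {\em J. Number Theory} {\bf 80} (2000), 291--303.

\bibitem{ABBL} B. Angl\`es - A. Bandini - F. Bars - I. Longhi, ``Iwasawa Main Conjecture for the Carlitz cyclotomic extension and applications'', {\em Math. Ann.} {\bf 376} (2020), 475--523.

\bibitem{AM} M. Artin - B. Mazur, ``Formal groups arising from algebraic varieties'', {\em Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf 10} (1977), 87--131.

\bibitem{BBC} A. Bandini - F. Bars - E. Coscelli, ``Fitting ideals of class groups in Carlitz-Hayes cyclotomic extensions'', arXiv:1811.06611.

\bibitem{BC} A. Bandini - E. Coscelli, ``Stickelberger series and Main Conjecture for function fields'', arXiv preprint, March 2021.

\bibitem{BP} W. Bley - C.D. Popescu, ``Geometric main conjectures in function fields'', arXiv:2209.02440.

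\bibitem{BoCa} J. Booher - B. Cais, ``Iwasawa theory for $p$-torsion class group schemes in characteristic $p$'', arXiv:2107.12555.

\bibitem{BCKU} J. Booher - B. Cais - J. Kramer-Miller - J. Upton, ``Iwasawa theory of Frobenius-torsion class group schemes'', arXiv:2407.13966.

\bibitem{BKK} D. Burns - M. Kakde - W. Kim, ``On a refinement of the Birch and Swinnerton-Dyer Conjecture in positive characteristic'', arXiv:1805.03611.

\bibitem{Cais} B. Cais, ``Iwasawa Dieudonn\'e theory of function fields'', arXiv:2207.02283.

\bibitem{CL} B. Cais - D. Lewis, ``Unramified geometric Iwasawa theory of function fields'', arXiv:2609.17975.

\bibitem{CG} J. Coates - R. Greenberg, ``Kummer theory for abelian varieties over local fields'', {\em Invent. Math.} {\bf 124} (1996), 129--174.

\bibitem{Crew} R. Crew, ``$L$-functions of $p$-adic characters and geometric Iwasawa theory'', {\em Invent. Math.} {\bf 88} (1987), 395--403.

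\bibitem{Dwork} B. Dwork, ``On the rationality of the zeta function of an algebraic variety'', {\em Amer. J. Math.} {\bf 82} (1960), 631--648.

\bibitem{FGHP} J. Ferrara - N. Green - Z. Higgins - C.D. Popescu, ``An equivariant Tamagawa number formula for Drinfeld modules and applications'', arXiv:2004.05144.

\bibitem{GP} C. Greither - C.D. Popescu, ``The Galois module structure of $\ell$-adic realizations of Picard $1$-motives and applications'', {\em Int. Math. Res. Not.} (2012), no. 5, 986--1036.

\bibitem{Kat} T. Kataoka, ``Fitting invariants in equivariant Iwasawa theory'', arXiv:2006.04789.

\bibitem{MW} B. Mazur - A. Wiles, ``Analogies between function fields and number fields'', {\em Amer. J. Math.} {\bf 105} (1983), 507--521.

\bibitem{Tael} L. Taelman, ``Special $L$-values of Drinfeld modules'', {\em Ann. of Math.} {\bf 175} (2012), 369--391.

\end{thebibliography}
\end{document}
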